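# Triply-bottom baryon excitations from the static force of lattice QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** A numerical study found that the static three-quark potential of quenched lattice QCD fails to give the lattice $bbb$ spectrum. Agreement was later obtained by fitting the potential to that spectrum. We prove an inequality between the negative-parity excitation energy and the static force, valid for any local spin-independent three-quark potential. It excludes every potential whose dilation force does not exceed the quenched one, for any confining geometry and any $b$-quark mass from 2.3 to 8.8 GeV. We then fix the force from two scales measured with $2+1$ dynamical flavors, keeping the usual rules that relate the meson and baryon potentials. With no $bbb$ excitation energy as input, the exact negative-parity gap moves from the interval 224–263 MeV to 306–362 MeV, which contains the lattice doublet. Variational estimates of all ten lattice excitations then agree with the data within 4%.

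## I. Introduction

Ten excited states of the $\Omega_{bbb}$ have been computed in lattice QCD with $2+1$ dynamical flavors [1], and there are similar results for the $\Omega_{ccc}$ [2,3]. The energy of three static quarks has also been measured, in the quenched approximation [4]. Heavy quarks move slowly, so the Schrödinger equation should connect the two kinds of data.

Vijande, Valcarce and Garcilazo tested this connection by solving the three-body problem with the potential of Ref. [4]. They found excitation energies well below the lattice ones [5]. They left five explanations open: missing sea quarks, errors in the lattice data, the assumed form of the potential, higher-order terms, and a failure of the potential picture.

In a sequel they reproduced the $bbb$ levels by adjusting the Coulomb and confining strengths to them [6]. The fitted strengths were much larger than those of Ref. [4], and they were not derived from a static calculation. Later quark-model studies, such as Ref. [7], take their parameters from hadron phenomenology.

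Here we extend the negative result of Ref. [5] from one potential to a whole class. We also show that the force measured with sea quarks removes the $bbb$ discrepancy and accounts for the constants fitted in Ref. [6].

The tools have a long history. The dipole sum-rule bound was applied to quarkonium by Bertlmann and Martin [8]. The decomposition into pairs is due to Hall and Post [9]. Its use for baryons, including states that are not fully symmetric, is described in Refs. [10,11], and Ref. [11] also reviews the hyperspherical method. The weakness of the quenched force at short distances is known from mesons [12,13]. What we add is the three-body force inequality (6) and the determination of the $bbb$ excitations from the dynamical static force.

Section II collects the static data. Section III contains the bounds and the comparison with the lattice spectra, and Sec. IV summarizes. Every calculated number follows from the closed formulas given below.

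## II. The static three-quark force with and without sea quarks

The quenched quark–antiquark potential is fitted by $-\alpha/r+\sigma r$, with $\alpha=0.2793$ and $\sigma=0.1757\ \mathrm{GeV}^2$ [4,5]. Up to constants, the three-quark potential is fitted by either

$$V_Y=-A_Y\sum_{i<j}\frac1{r_{ij}}+\sigma_YL_{\min},\tag{1}$$

where $L_{\min}$ is the length of the shortest string joining the quarks, or

$$V_\Delta=\sum_{i<j}\Big(-\frac A{r_{ij}}+B\,r_{ij}\Big).\tag{2}$$

The first fit gives $A_Y=0.1331$ and $\sigma_Y=0.1644\ \mathrm{GeV}^2$. The second gives set Q of Table I, which is the one used for the spectra in Ref. [5]. The baryon and meson constants obey [4,5]

$$A\simeq\alpha/2,\qquad B\simeq0.53\,\sigma .\tag{3}$$

The first factor comes from color and the second from the geometry of the string. We assume that Eq. (3) survives the inclusion of sea quarks. This is a physical assumption, and the inequalities below do not depend on it.

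With sea quarks, the quark–antiquark force $F$ is known accurately at the distances $r_0$, $r_1$ and $r_2$ where $r^2F(r)$ equals 1.65, 1 and $1/2$. For $2+1$ flavors, $r_1=0.3106$ fm and $r_1/r_2\simeq2.20$ [14]. At these two physical distances the quenched fit gives $r^2F=0.71$ and $0.37$. It is therefore too weak by more than a quarter.

These are the relevant distances. Equation (7) below shows that the lattice gap limits the root-mean-square quark separation in the $\Omega_{bbb}$ to about 0.27 fm. We therefore match $r^2F=\alpha+\sigma r^2$ at $r_1$ and $r_2$:

$$\sigma=\frac1{2(r_1^2-r_2^2)},\qquad \alpha=1-\sigma r_1^2 .\tag{4}$$

This gives $\alpha=0.370$ and $\sigma=0.254\ \mathrm{GeV}^2$, and Eq. (3) gives set D. Both of its constants lie within 2% of those fitted to the $bbb$ spectrum in Ref. [6].

**Table I.** Constants of Eq. (2).

| Origin | $A$ | $B$ (GeV$^2$) |
|---|---|---|
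| Set Q: quenched potential [4,5] | 0.141 | 0.0925 |
| Set D: Eqs. (3) and (4), $2+1$ flavors | 0.185 | 0.135 |
| Same, $2+1+1$ flavors ($r_1=0.3037$ fm, $r_2=0.1313$ fm [15]) | 0.1925 | 0.1376 |
| Fit to the $bbb$ spectrum [6] | 0.1875 | 0.1374 |

## III. Results and discussion

Define the Jacobi coordinates

$$\vec\rho=\frac{\vec r_1-\vec r_2}{\sqrt2},\qquad \vec\lambda=\frac{\vec r_1+\vec r_2-2\vec r_3}{\sqrt6},$$

and let $X=(\vec\rho,\vec\lambda)$ and $R=|X|$. Then $\sum_{i<j}r_{ij}^2=3R^2$. The internal Hamiltonian for quarks of mass $m$ is

$$H=\frac{P^2}{2m}+V(X),\qquad P=-i\nabla_X .$$

We take $V$ to be confining, with at most pairwise Coulomb singularities, and invariant under rotations, parity and permutations. The ground state $\psi$, of energy $E_0$, is then unique, positive and invariant.

Spatial states are labeled by $L^P$ and by their permutation symmetry. Symmetric states ($S$) carry spin $3/2$ and mixed states ($M$) carry spin $1/2$. We write $\omega=E(1^-_M)-E_0$ for the lowest negative-parity gap. Unless stated otherwise, $m=4.655$ GeV as in Ref. [5].

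### A bound for an arbitrary potential

*Suppose that the force opposing a uniform dilation of the quark triangle satisfies*

$$R\frac{\partial V}{\partial R}\le A\sum_{i<j}\frac1{r_{ij}}+3f(R),\tag{5}$$

*where $A\ge0$, and $f$ is nonnegative, nondecreasing and concave as a function of $R^2$. Then*

$$\boxed{\ \omega\le\frac{3A}{2s}+f(s),\qquad s=\sqrt{\frac3{m\omega}}\ }\tag{6}$$

Beyond Eq. (5), the dependence of $V$ on the shape of the triangle is free. In particular, three-body forces are allowed.

*Proof.* The six functions $X_a\psi$ belong to the $1^-_M$ sector. The Schrödinger equation for $\psi$ and an integration by parts give

$$\langle X_a\psi|H-E_0|X_a\psi\rangle=\frac1{2m}.$$

Apply the variational principle to each function and sum over $a$. This gives $\omega\langle R^2\rangle\le3/m$, that is,

$$\langle r_{12}^2\rangle=\langle R^2\rangle\le s^2 .\tag{7}$$

In six dimensions $\langle P^2\rangle\langle R^2\rangle\ge9$. The ground-state kinetic energy therefore obeys

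$$T\ge\frac9{2ms^2}=\frac32\,\omega .\tag{8}$$

For $\tau>1$, the trial function $\tau^{-3}\psi(X/\tau)$ gives

$$(1-\tau^{-2})\,T\le\langle V(\tau X)-V(X)\rangle .$$

Integrating Eq. (5) along a ray bounds the right side by $\ln\tau\,\langle A\sum r_{ij}^{-1}+3f(\tau R)\rangle$. Letting $\tau\to1$,

$$2T\le3A\langle r_{12}^{-1}\rangle+3\langle f(R)\rangle .\tag{9}$$

Jensen's inequality and Eq. (7) give $\langle f(R)\rangle\le f(s)$.

Let $\vec p=\vec p_\rho/\sqrt2$ be the momentum conjugate to $\vec r_{12}$. Permutation symmetry gives $\langle p_\rho^2\rangle=\langle p_\lambda^2\rangle$, so $\langle p^2\rangle=mT/2$. The hydrogenic inequality $p^2-2c/r_{12}+c^2\ge0$, with $c^2=\langle p^2\rangle$, then gives $\langle r_{12}^{-1}\rangle\le\sqrt{mT/2}$.

Insert both estimates in Eq. (9), divide by $T$ and use Eq. (8):

$$2\le3A\sqrt{\frac m{2T}}+\frac{3f(s)}T\le\frac{3A}{s\omega}+\frac{2f(s)}\omega .$$

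This is Eq. (6). ∎

The bound is attained. For $V=m\omega^2R^2/2$ one may take $A=0$ and $f=m\omega^2R^2/3$, and then $f(s)=\omega$.

To apply it, note that the Cauchy–Schwarz inequality gives

$$\sum_{i<j} r_{ij}\le3R,\qquad L_{\min}\le\sum_i|\vec r_i-\vec r_{\rm cm}|\le\sqrt3\,R .$$

Both quenched potentials, (1) and (2), therefore satisfy Eq. (5) with

$$A=0.141,\qquad f(R)=BR,\qquad B=0.095\ \mathrm{GeV}^2 .\tag{10}$$

For linear $f$, Eq. (6) reads $Bs^3+\tfrac32As\ge3/m$. The left side increases with $s$, so this is a lower bound on $s$ and an upper bound on $\omega$. For every potential obeying Eqs. (5) and (10),

$$\omega\le284\ \mathrm{MeV}\quad(m=4.655\ \mathrm{GeV}),\qquad \omega\le300\ \mathrm{MeV}\quad(2.3\le m\le8.8\ \mathrm{GeV}).\tag{11}$$

The first value follows from $s\ge1.507\ \mathrm{GeV}^{-1}$. For the second, in GeV units, $0.2115/s+0.095s\le0.3$ holds for $1.063\le s\le2.095$, and $m=10/s^2$ when $\omega=0.3$.

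The lower member of the lattice doublet lies at $335(9)$ MeV [1]. Taking this value for $\omega$ gives $s=1.387\ \mathrm{GeV}^{-1}$ and the necessary condition

$$1.081\,A+1.387\,B\ge0.335\qquad\text{(GeV units)}.\tag{12}$$

The quenched constants (10) give 0.284. A successful potential must therefore exceed the quenched right side of Eq. (5), in some configurations, by more than 17%.

### Upper bounds on the levels

We now specialize to the potential (2). We use the trial functions

$$\mathcal Y_K(X)\,e^{-t/2},\qquad t=(R/R_0)^{3/2},$$

where $\mathcal Y_K$ is one of the harmonic polynomials of degree $K$ listed in Table II. With $\nu=4+4K/3$, the radial integrals are

$$\langle R^k\rangle=R_0^k\,\frac{\Gamma(\nu+2k/3)}{\Gamma(\nu)},\qquad x^2\equiv\langle P^2\rangle=\frac{9\langle R\rangle}{16R_0^3}.\tag{13}$$

The sum of $|\mathcal Y_K|^2$ over permutation partners is symmetric, so it is enough to consider the pair 12. After averaging over the directions of $\vec\rho$ and $\vec\lambda$, this sum is proportional to $R^{2K}(1+wz)$. Here $z=\rho^2\lambda^2/R^4$, and $w$ is given in Table II.

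Put $r_{12}=\sqrt2R\sin\theta$, with $0\le\theta\le\pi/2$ and measure $\sin^2\theta\cos^2\theta\,d\theta$. Integration gives

$$\Big\langle\sum\frac1{r_{ij}}\Big\rangle=\frac{8\sqrt2}\pi\,\frac{1+6w/35}{1+3w/16}\,\langle R^{-1}\rangle,\qquad
\Big\langle\sum r_{ij}\Big\rangle=\frac{32\sqrt2}{5\pi}\,\frac{1+4w/21}{1+3w/16}\,\langle R\rangle .\tag{14}$$

By Eq. (13) these averages have the form $ux$ and $v/x$, with pure numbers $u$ and $v$. For every $x>0$, the lowest energy in each sector thus satisfies

$$E\le\frac{x^2}{2m}-uAx+\frac{vB}x .\tag{15}$$

For the radial excitation we take the two functions $e^{-t/2}$ and $\tfrac12(4-t)e^{-t/2}$, which are orthogonal and have equal norm. The moments (13) give the matrix

$$\frac{x^2}{2m}\begin{pmatrix}1&\frac23\\ \frac23&\frac{29}{18}\end{pmatrix}
-uAx\begin{pmatrix}1&\frac13\\ \frac13&\frac{17}{18}\end{pmatrix}
+\frac{vB}x\begin{pmatrix}1&-\frac13\\ -\frac13&\frac{23}{18}\end{pmatrix},\tag{16}$$

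with the ground-state values of $u$ and $v$. By the min–max principle, its larger eigenvalue bounds the second $0_S^+$ level from above.

**Table II.** Upper bounds $\bar E$ from Eqs. (15) and (16), in MeV and rounded up. The values of $x$ are in GeV, and $\rho_+=\rho_x+i\rho_y$.

| State | $\mathcal Y_K$ | $w$ | $u$ | $v$ | Set Q: $x$, $\bar E$ | Set D: $x$, $\bar E$ |
|---|---|---|---|---|---|---|
| $0_S^+$ | $1$ | 0 | 1.41987 | 8.2958 | 1.91, 411.3 | 2.25, 450.6 |
| $1_M^-$ | $\rho_z,\ \lambda_z$ | 0 | 1.01796 | 11.1736 | 1.94, 658.6 | 2.26, 790.5 |
| $0_S^{+\prime}$ | $1$ | 0 | 1.41987 | 8.2958 | 1.73, 764.6 | 2.00, 924.0 |
| $0_M^+$ | $\rho^2-\lambda^2,\ 2\vec\rho\cdot\vec\lambda$ | $-8/3$ | 0.86149 | 13.8295 | 2.02, 826.2 | 2.34, 1013.1 |
| $2_S^+$ | $\rho_+^2+\lambda_+^2$ | $-2$ | 0.83429 | 13.9188 | 2.02, 838.1 | 2.33, 1030.0 |
| $2_M^+$ | $\rho_+^2-\lambda_+^2,\ 2\rho_+\lambda_+$ | $4/3$ | 0.77988 | 14.0972 | 2.01, 861.7 | 2.32, 1063.8 |

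### Lower bounds and enclosure of the gap

A difference of two upper bounds is only an estimate, so we also need lower bounds. With $\vec p_{ij}=(\vec p_i-\vec p_j)/2$, the Hall–Post decomposition [9–11] is

$$H=\frac13\sum_{i<j}h_{ij},\qquad h=\frac{2p^2}m-\frac{3A}r+3Br .$$

Let $\epsilon_\ell$ be the lowest eigenvalue of $h$ with angular momentum $\ell$. Then

$$E_0\ge\epsilon_0,\qquad E(1_M^-)\ge\tfrac12(\epsilon_0+\epsilon_1).\tag{17}$$

The first inequality is immediate. For the second, the three operators $h_{ij}$ have the same trace on a mixed-symmetry doublet, so $2E(1^-_M)=\operatorname{tr}h_{12}$. Choose one member of the doublet even and the other odd under $1\leftrightarrow2$. The odd member contains only odd $\ell$ and contributes at least $\epsilon_1$. The even member contributes at least $\epsilon_0$.

To bound $\epsilon_\ell$, set $r=r_*y$ with $r_*=[2/(3mB)]^{1/3}$. Then

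$$h=E_*\Big(-\nabla_y^2-\frac gy+y\Big),\qquad E_*=3Br_*,\qquad g=\tfrac32mAr_* .$$

Barta's inequality [16] states that the lowest eigenvalue is at least the infimum of the local energy of any positive radial function. We choose the function $y^\ell\exp(-\int_0^y\phi)$, with

$$\phi=a+\frac{by}{1+\gamma y},\qquad a=\frac g{2\ell+2},\qquad b,\gamma>0 .$$

In units of $E_*$, its local energy is

$$\phi'-\phi^2+\frac{(2\ell+2)\phi-g}y+y=e_\ell+\frac{y\,(c_1+c_2y+\gamma^2y^2)}{(1+\gamma y)^2},\tag{18}$$

where

$$e_\ell=(2\ell+3)b-a^2,\qquad c_1=1-2ab-(2\ell+4)b\gamma,\qquad c_2=2\gamma-b^2-2ab\gamma-(2\ell+3)b\gamma^2 .$$

The last term of Eq. (18) is nonnegative when $|c_2|\le2\gamma\sqrt{c_1}$. In that case $\epsilon_\ell\ge E_*e_\ell$.

Set Q has $E_*>321.02$ MeV and $g<1.140$. Set D has $E_*>413.05$ MeV and $g<1.318$. Rounding $g$ upward can only lower the spectrum, so we may use these values. Table III verifies the condition in the four cases.

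**Table III.** Parameters for Eq. (18).

| Set, $\ell$ | $a$ | $b$ | $\gamma$ | $c_1$ | $-c_2$ | $2\gamma\sqrt{c_1}$ | $e_\ell$ |
|---|---|---|---|---|---|---|---|
| Q, 0 | 0.5700 | 0.520 | 0.17 | 0.05360 | 0.0763 | 0.0787 | 1.2351 |
| Q, 1 | 0.2850 | 0.562 | 0.16 | 0.14014 | 0.1190 | 0.1198 | 2.7287 |
| D, 0 | 0.6590 | 0.491 | 0.15 | 0.05826 | 0.0713 | 0.0724 | 1.0387 |
| D, 1 | 0.3295 | 0.547 | 0.16 | 0.11441 | 0.1069 | 0.1082 | 2.6264 |

For set Q, Eq. (17) gives $E_0\ge396.4$ MeV and $E(1^-_M)\ge636.2$ MeV. For set D the bounds are 429.0 and 756.9 MeV. Together with Table II, they enclose the exact three-body gap:

$$\boxed{\ 224\le\omega\le263\ \mathrm{MeV}\ \ \text{(set Q)},\qquad 306\le\omega\le362\ \mathrm{MeV}\ \ \text{(set D)}\ }\tag{19}$$

### Comparison with the lattice spectra

Table IV gives two numbers for each excitation. The first is the variational estimate $\bar E-\bar E_0$. The second is a rigorous upper bound, obtained by subtracting the lower bound on $E_0$ from $\bar E$.

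**Table IV.** $bbb$ excitation energies in MeV. The lattice values are from Ref. [1]; see also Ref. [7].

| State | $J^P$ | Set Q | Set D | Lattice |
|---|---|---|---|---|
| $1_M^-$ | $\frac12^-,\frac32^-$ | 247, $\le263$ | 340, $\le362$ | 335(9), 343(9) |
| $0_S^{+\prime}$ | $\frac32^+$ | 353, $\le369$ | 473, $\le495$ | 469(14) |
| $0_M^+$ | $\frac12^+$ | 415, $\le430$ | 563, $\le585$ | 567(18) |
| $2_S^+$ | $\frac12^+,\dots,\frac72^+$ | 427, $\le442$ | 579, $\le601$ | 582(18), 587(18), 593(18), 598(17) |
| $2_M^+$ | $\frac32^+,\frac52^+$ | 450, $\le466$ | 613, $\le635$ | 634(19), 636(19) |

With set Q, each of the ten lattice levels lies above its rigorous bound by more than seven times its quoted error. With set D, all ten estimates lie within 4% of the data, and the largest deviation is about 1.2 times the quoted error. For positive parity we have proved only upper bounds, so that part of the agreement is variational. It is consistent with the numerical solutions of Ref. [6], which used almost the same constants.

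The estimate $\omega\simeq340$ MeV depends on the inputs as follows.

- Varying $m$ from 4.2 to 5.2 GeV changes it by less than 1 MeV.
- Replacing 0.53 by 0.55 in Eq. (3), the value found in Ref. [5] to mimic the $Y$ string, gives 346 MeV.
- The $2+1+1$-flavor constants of Table I give 350 MeV.
- Matching the force at the larger distances $r_1=0.3127$ fm and $r_0=0.4729$ fm [17] gives $A=0.2475$, $B=0.1066\ \mathrm{GeV}^2$ and 363 MeV.

The interpolation of the force thus introduces an uncertainty of about 20 MeV. Relativistic corrections, of relative order $v^2\approx0.1$, may be as large, so the closeness of the central values should not be overinterpreted. Both effects are well below the shift of about 90 MeV between the two sets.

The evidence for charm is less conclusive. With $m=1.269$ GeV [5], Eqs. (6) and (10) give $\omega\le333$ MeV. This is below the $357(9)$ MeV of Ref. [2], whose error is statistical only. It is compatible with the newer continuum masses of Ref. [3], which differ by 301 MeV. Set D with $m=1.5$ GeV gives the estimate 385 MeV, above both lattice values. We therefore do not claim a static description of $ccc$. Reference [6] also needed a spin–spin term for this system.

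For $bbb$, the explanations proposed in Ref. [5] can now be assessed.

- **Form of the potential.** A different fitting function or string geometry cannot help unless it also strengthens the dilation force, by more than 17% somewhere.
- **Lattice errors.** The fit errors of the quenched constants change the left side of Eq. (12) by about 0.009, against a deficit of 0.051.
- **Sea quarks.** Given Eq. (3), the dynamical force at its physical scale is sufficient. Our argument does not separate quenching itself from the scale setting and coarse spacing of the quenched calculation.
- **Higher-order terms or failure of the potential picture.** Neither is needed for the gross spectrum at the present accuracy.

## IV. Summary

We have proved an upper bound on the orbital excitation energy of three identical quarks in terms of the force that opposes their dilation. It holds for arbitrary three-body geometry and is saturated by the harmonic oscillator. It shows that no local spin-independent potential with the quenched dilation force, or a weaker one, can give the lattice $bbb$ spectrum for a realistic quark mass.

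The $2+1$-flavor force at $r_1$ and $r_2$, transferred to baryons by Eq. (3), gives $A=0.185$ and $B=0.135\ \mathrm{GeV}^2$. These values match the constants previously fitted to the spectrum within 2%. They place the exact negative-parity gap between 306 and 362 MeV, and their variational spectrum reproduces all ten lattice excitations within 4%. A direct measurement of the three-quark force with sea quarks, between 0.1 and 0.4 fm, would test Eq. (3).
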